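\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RP}{\R\PP}
\newcommand{\CP}{\C\PP}
\newcommand{\HP}{\Ha\PP}
\newcommand{\KP}{\K\PP}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
\DeclareMathOperator{\Hom}{Hom}
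\DeclareMathOperator{\Taut}{Taut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Skew fibrations, great sphere fibrations, and Pontryagin classes of normal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a compact family of disjoint subspaces of a projective space covers an open set, then the normal bundle of these subspaces is topologically trivial. We draw two consequences from this trivialization. First, we solve the existence problem for complex and quaternionic skew fibrations, left open by Ovsienko--Tabachnikov and Harrison: for $0<p<n$, the space $\C^n$ has a continuous fibration by pairwise skew affine $p$-planes exactly when $p=1$ and $n$ is odd, and $\Ha^n$ never has one. Second, we prove that every smooth fibration of $\Sph^{11}$ by great $3$-spheres is topologically equivalent to the Hopf fibration. This is the first remaining case of a conjecture of Gluck--Warner--Yang from 1983. It implies that a Blaschke manifold with the cohomology of $\HP^3$ is homeomorphic to $\HP^3$.
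\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problems and main theorem}

Let $\K$ denote $\R$, $\C$, or the quaternions $\Ha$. Two affine subspaces of $\K^n$ are \emph{skew} if they have no common point and no common direction. Equivalently, their closures in $\KP^n$ are disjoint. A \emph{skew $(p,n)$-fibration} over $\K$ is a partition of $\K^n$ into pairwise skew affine subspaces of $\K$-dimension $p$, such that the subspace through a point depends continuously on that point. We always assume $0<p<n$.

Over $\R$, such a fibration exists if and only if $p<\rho(n-p)$, where $\rho$ is the Hurwitz--Radon function. This is due to Ovsienko--Tabachnikov \cite{OT13}; see Harrison \cite{Har16} for continuous fibrations. These authors also considered the following problem (see \cite{OT16,Har16}).

\begin{ques}\label{q:skew}
For which $(p,n)$ is there a skew $(p,n)$-fibration over $\C$, or over $\Ha$?
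\end{ques}

The compact counterpart of a skew fibration is a \emph{great sphere fibration}: a fiber bundle whose total space is a round sphere and whose fibers are great subspheres. These occur only in the dimensions of the Hopf fibrations, so the issue is uniqueness. Two such fibrations are \emph{topologically equivalent} if some homeomorphism of the sphere sends the fibers of one onto the fibers of the other. The following conjecture comes from the work of Gluck--Warner--Yang \cite{GWY83} on Blaschke manifolds.

\begin{conj}\label{c:GWY}
Every smooth great sphere fibration is topologically equivalent to a Hopf fibration.
\end{conj}

We answer Question~\ref{q:skew} completely. We also prove Conjecture~\ref{c:GWY} in the lowest dimension in which, to our knowledge, it was open. We do not prove the conjecture in general.

Both results start from the normal bundle of a fiber. Call a real vector bundle $E\to X$ of rank $r$ \emph{topologically trivial} if, for some open neighborhood $U$ of $0$ in $\R^r$, there is an open embedding $X\times U\to E$ over $X$ which sends $X\times\{0\}$ to the zero section.

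\begin{thm}\label{t:main}
Let $\F$ be a compact set of pairwise disjoint $p$-dimensional projective subspaces of $\KP^n$. If their union has nonempty interior, then the normal bundle of $\KP^p$ in $\KP^n$ is topologically trivial.
\end{thm}

\subsection{Pontryagin classes and applications}

Rational Pontryagin classes obstruct topological triviality. This suffices to decide Question~\ref{q:skew}.

\begin{thm}\label{t:skew}
Let $0<p<n$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item A skew $(p,n)$-fibration over $\C$ exists if and only if $p=1$ and $n$ is odd.
\item There is no skew $(p,n)$-fibration over $\Ha$.
\end{enumerate}
\end{thm}

For a fibration by great $3$-spheres the trivialization exists, and we study its homotopy class. This class is an integer which compares two Pontryagin classes of the base. For smooth fibrations it is bounded by B\'ezout's theorem. On $\Sph^{11}$ it also satisfies congruences which, within that bound, leave only the value taken by the Hopf fibration.

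\begin{thm}\label{t:S11}
Every smooth fibration of $\Sph^{11}$ by great $3$-spheres is topologically equivalent to the Hopf fibration $\Sph^{11}\to\HP^2$.
\end{thm}

In all dimensions we reach the same conclusion when the fibers are complex. Smoothness is then unnecessary.

\begin{thm}\label{t:complex}
Let $m\geq1$. Every continuous fibration of $\Sph^{4m+3}\subset\C^{2m+2}$ by unit spheres of complex $2$-planes is topologically equivalent to the Hopf fibration $\Sph^{4m+3}\to\HP^m$.
\end{thm}

\subsection{Special cases and earlier results}

\subsubsection{Complex and quaternionic skew fibrations}

Harrison \cite{Har16} obtained divisibility conditions on $n-p$ from the complex and quaternionic analogues of Adams's theorem on vector fields \cite{Ada62}. For every $p$, infinitely many values of $n$ satisfy them. The first cases which they leave undecided are
\[
(p,n)=(2,26)\ \text{over }\C,\qquad (p,n)=(1,25)\ \text{over }\Ha .
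\]
By Theorem~\ref{t:skew}, these conditions are sufficient only for complex lines.

\subsubsection{Blaschke manifolds}

A \emph{Blaschke manifold} is a closed connected Riemannian manifold whose injectivity radius equals its diameter. The topological Blaschke conjecture asserts that it is homeomorphic to a compact symmetric space of rank one. It follows from Conjecture~\ref{c:GWY}, which has been established for:
\begin{itemize}
\item great circles in $\Sph^3$ (Gluck--Warner \cite{GW83});
\item great $3$-spheres in $\Sph^7$ and great $7$-spheres in $\Sph^{15}$ (Gluck--Warner--Yang \cite{GWY83});
\item great circles in any odd-dimensional sphere (Yang \cite{Yan90}, McKay \cite{McK04}).
\end{itemize}
This leaves great $3$-spheres in $\Sph^{4m+3}$ for $m\geq2$, which correspond to Blaschke manifolds with the cohomology of $\HP^{m+1}$. The homotopy type of these manifolds was determined by Sato \cite{Sat86}; see the survey \cite{McK15}. Theorem~\ref{t:S11} determines their homeomorphism type for $m=2$.

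\begin{coro}\label{c:Blaschke}
A Blaschke manifold with the integral cohomology ring of $\HP^3$ is homeomorphic to $\HP^3$.
\end{coro}

\subsubsection{Germs of fibrations}

Cahn--Gluck--Nuchi \cite{CGN18} showed that every germ of a smooth great circle fibration along a fiber extends to the whole sphere. The proof of Theorem~\ref{t:S11} shows that this fails for $3$-spheres.

\begin{coro}\label{c:germ}
Some germ of a smooth fibration by great $3$-spheres, along a fiber in $\Sph^{11}$, is not the germ of a smooth great sphere fibration of $\Sph^{11}$.
\end{coro}

\subsection{Motivation: compact quotients of homogeneous spaces}

Our approach comes from Kassel--Morita--Tholozan \cite{KMT26}. Given a compact quotient of a reductive homogeneous space, they choose a translate of the maximal compact subspace through each point of one normal fiber. These translates sweep out a fiber-homotopy trivialization of the normal sphere bundle. Theorem~\ref{t:main} is the same sweep, applied to projective subspaces. Our subspaces are disjoint, so the sweep is injective and the conclusion is stronger.

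The idea of going beyond the $J$-group by means of topological triviality and rational Pontryagin classes is also theirs. They announce it, for pseudo-Riemannian hyperbolic spaces over $\C$ and $\Ha$, at the end of \cite[\S\,7]{KMT26}. That paper does not treat Question~\ref{q:skew} or Conjecture~\ref{c:GWY}.

For a smooth fibration, the derivative of the sweep is a nonsingular bilinear map, as in \cite{GWY83,OT13}. The congruence we use on the $8$-dimensional base is that of Eells--Kuiper \cite{EK62}. The new step in Theorem~\ref{t:S11} is to express a Pontryagin class of the base through this bilinear map, bound it algebraically, and compare the bound with congruences.

\subsection{Structure of the paper}

Section~\ref{s:reminders} states the classical results that we use. Section~\ref{s:main} proves Theorem~\ref{t:main}, and Section~\ref{s:skew} deduces Theorem~\ref{t:skew}. Section~\ref{s:bound} contains the algebraic bound. In Section~\ref{s:classes} we compute the characteristic classes of a fibration of $\Sph^{11}$. The remaining statements are proved in Section~\ref{s:equivalence}.

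\section{Reminders: characteristic classes and surgery}\label{s:reminders}

We write $\Taut$ for the tautological line bundle of a projective space over $\K$. The disc and sphere bundles of a vector bundle $E$ are $D(E)$ and $S(E)$. Chern classes of a quaternionic line bundle are those of the underlying complex bundle of rank two.

\subsection{Topological invariance}

A vector bundle is topologically trivial exactly when its underlying microbundle is trivial.

\begin{fact}[Thom \cite{Tho52}, Novikov \cite{Nov65}, Kirby--Siebenmann \cite{KS77}]\label{f:Novikov}
Stiefel--Whitney classes and rational Pontryagin classes extend to natural stable characteristic classes of topological microbundles. In particular, they vanish in positive degree for a topologically trivial vector bundle over a closed manifold.
\end{fact}

\begin{fact}[Sullivan; see \cite{KS77,Wal99}]\label{f:surgery}
Let $B$ be a closed topological manifold and $h\colon B\to\HP^m$ a homotopy equivalence which preserves rational Pontryagin classes. Then $h$ is homotopic to a homeomorphism.
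\end{fact}

We recall how this follows from surgery theory when $m\geq2$. Since $L_{4m+1}(\Z)=0$, the structure set of $\HP^m$ injects into $[\HP^m,\GTOP]$. The homotopy groups of $\GTOP$ vanish in odd degrees and are infinite cyclic in degrees $4j>0$. Induction over the cells of $\HP^m$ shows that $[\HP^m,\GTOP]$ is torsion-free. Its elements are therefore detected by rational Pontryagin classes. For $m=1$, the statement follows from Freedman's theorem \cite{Fre82}.

\subsection{Integrality}

\begin{fact}[Hirzebruch \cite{Hir66}, Atiyah--Hirzebruch \cite{AH59}]\label{f:index}
The signature of a closed oriented smooth manifold of dimension $4$, $8$, or $12$ is, respectively, the characteristic number
\[
\frac{p_1}{3},\qquad \frac{7p_2-p_1^2}{45},\qquad \frac{62p_3-13p_1p_2+2p_1^3}{945}.
\]
For a closed smooth spin $8$-manifold, the number $(7p_1^2-4p_2)/5760$ is an integer.
\end{fact}

\subsection{Degeneracy loci}

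Let $r\geq3$ and $W=\Hom_\C(\C^{r-1},\C^r)$. Let $\Delta\subset W$ be the set of noninjective maps.

\begin{fact}[see {\cite[Ch.\,14]{Ful98}} and {\cite[Ch.\,3, \S\,3]{GH78}}]\label{f:degeneracy}
\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The projective variety $\PP(\Delta)\subset\PP(W)$ is irreducible, of complex codimension $2$ and degree $\binom r2$. It is smooth at maps of rank $r-2$, and the maps of smaller rank have complex codimension $6$.
\item Let $\xi$ be a complex vector bundle of rank $r$ over $\Sph^4$. Consider a bundle map from the trivial bundle $\C^{r-1}$ to $\xi$ which is smooth and transverse to the rank strata near the points where it is not injective. Then $\langle c_2(\xi),[\Sph^4]\rangle$ is a signed count of these points.
\end{enumerate}
\end{fact}

\begin{fact}[B\'ezout's inequality; see {\cite[\S\,12.3]{Ful98}}]\label{f:Bezout}
If $Z$ and $Z'$ are pure-dimensional subvarieties of a complex projective space, then $Z\cap Z'$ has at most $\deg Z\cdot\deg Z'$ irreducible components.
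\end{fact}

\subsection{Quaternionic line bundles over the quaternionic plane}

\begin{fact}[Toda {\cite[Ch.\,V]{Tod62}}]\label{f:Toda}
The group $\pi_7(\Sph^3)\simeq\Z/2$ is generated by $\eta\circ\nu$, where $\nu\colon\Sph^7\to\Sph^4$ is the Hopf map and $\eta$ generates $\pi_4(\Sph^3)$.
\end{fact}

We need the following known consequence.

\begin{lem}\label{l:trivial}
A quaternionic line bundle over $\HP^2$ with $c_2=0$ is trivial.
\end{lem}

\begin{proof}
Consider the cofiber sequence
\[
\Sph^7\xrightarrow{\nu}\Sph^4\to\HP^2\to\Sph^8\xrightarrow{\Sigma\nu}\Sph^5 .
\]
The classifying map $\HP^2\to B\Sp(1)$ is null-homotopic on $\Sph^4$, so it factors through $\Sph^8$ up to homotopy. The map $(\Sigma\nu)^*\colon\pi_5(B\Sp(1))\to\pi_8(B\Sp(1))$ is identified with $\nu^*\colon\pi_4(\Sph^3)\to\pi_7(\Sph^3)$, which is onto by Fact~\ref{f:Toda}. The classifying map therefore factors through the composite $\HP^2\to\Sph^8\to\Sph^5$, which is null-homotopic.
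\end{proof}

\section{Topological triviality of the normal bundle}\label{s:main}

This section proves Theorem~\ref{t:main}. We view $\F$ as a compact set of $(p+1)$-dimensional linear subspaces of $\K^{n+1}$, any two of which meet only at $0$. Let $|\F|\subset\KP^n$ be the union of the corresponding projective subspaces.

\subsection{A preliminary lemma}

Choose an interior point $[e]$ of $|\F|$. Let $E_0$ be the member of $\F$ which contains $e$, and fix a decomposition $\K^{n+1}=E_0\oplus Q$.

\begin{lem}\label{l:chart}
There are an open neighborhood $U$ of $0$ in $Q$ and a continuous map $A\colon U\to\Hom_\K(E_0,Q)$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $A(0)=0$, and $A(w)e=w$ for all $w\in U$;
\item $w\mapsto\operatorname{graph}A(w)$ is a homeomorphism from $U$ onto an open neighborhood of $E_0$ in $\F$;
\item $A(w)-A(w')$ is injective whenever $w\neq w'$.
\end{enumerate}
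\end{lem}

\begin{proof}
The set of pairs $(E,\ell)\in\F\times\KP^n$ with $\ell\subset E$ is compact. It projects bijectively, hence homeomorphically, onto $|\F|$. So the member of $\F$ through a point of $|\F|$ depends continuously on the point.

For $w\in Q$ small, the point $[e+w]$ lies in $|\F|$, and the member through it is close to $E_0$. It is thus the graph of a linear map $A(w)\colon E_0\to Q$, continuous in $w$ and satisfying (i).

Conversely, if a member of $\F$ is the graph of a map $A'$ with $A'e\in U$, then it contains $e+A'e$, so $A'=A(A'e)$. This proves (ii).

For $w\neq w'$, the graphs of $A(w)$ and $A(w')$ are distinct members of $\F$. They meet only at $0$, which is (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

The normal bundle $N$ of $X=\PP(E_0)$ in $\KP^n$ has fiber $\Hom_\K(\ell,Q)$ at a line $\ell\subset E_0$. Define
\begin{equation}\label{e:sweep}
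\Psi\colon X\times U\to N,\qquad \Psi(\ell,w)=\bigl(\ell,\,A(w)|_\ell\bigr).
\end{equation}
This is a continuous map over $X$. It sends $X\times\{0\}$ to the zero section by Lemma~\ref{l:chart}\,(i), and it is injective by Lemma~\ref{l:chart}\,(iii). Its source and target are manifolds of the same dimension. By invariance of domain, $\Psi$ is an open embedding. \hfill\qedsymbol

\section{Complex and quaternionic skew fibrations}\label{s:skew}

We deduce Theorem~\ref{t:skew} from a local statement.

\begin{prop}\label{p:local}
Let $\K=\C$ or $\Ha$, and $0<p<n$. Suppose that a compact set of pairwise disjoint $p$-dimensional subspaces of $\KP^n$ covers a nonempty open set. Then $\K=\C$, $p=1$, and $n$ is odd.
\end{prop}

\begin{proof}
Put $q=n-p\geq1$. As a real vector bundle, the normal bundle $N$ of $\KP^p$ is isomorphic to $\Taut^{\oplus q}$. By Theorem~\ref{t:main} and Fact~\ref{f:Novikov}, both $w_2(N)$ and the rational class $p_1(N)$ vanish.

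If $\K=\Ha$, then $p_1(N)=-2q\,c_2(\Taut)$. This is nonzero in $H^4(\HP^p;\Q)$, a contradiction.

If $\K=\C$, then $p_1(N)=q\,c_1(\Taut)^2$, which forces $p=1$. Moreover $w_2(N)$ is the reduction of $q\,c_1(\Taut)$ modulo $2$. So $q=n-1$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:skew}]
Given a skew $(p,n)$-fibration, take the projective closures of the fibers which meet the closed unit ball. They are pairwise disjoint and they cover the ball. They form a compact set, being a continuous image of the ball. Proposition~\ref{p:local} gives all the nonexistence assertions.

For existence, let $n=2m+1$ and identify $\C^{n+1}$ with $\Ha^{m+1}$. The quaternionic lines give a smooth partition of $\CP^n$ into complex projective lines. Those which meet an affine chart cut out a skew $(1,n)$-fibration of that chart.
\end{proof}

\begin{rmk}
In the excluded dimensions, Proposition~\ref{p:local} shows that every $\sigma$-compact family of pairwise skew $p$-planes has meager union.
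\end{rmk}

\section{A bound for linear clutching functions}\label{s:bound}

Let $r\geq3$. Call an $\R$-linear map $v\mapsto A_v$ from $\R^4$ to the complex $r\times r$ matrices \emph{nonsingular} if $A_v$ is invertible for all $v\neq0$.

Write points of $\Sph^4\subset\R^4\times\R$ as $(v,t)$, and let $D_\pm$ be the hemispheres $\{\pm t\geq0\}$. A nonsingular map defines a complex vector bundle $\xi_A$ over $\Sph^4$. It is obtained from $D_-\times\C^r$ and $D_+\times\C^r$ by gluing, at each equatorial point $v$, the vector $z$ of the first to the vector $A_vz$ of the second. Set
\[
d(A)=\bigl|\langle c_2(\xi_A),[\Sph^4]\rangle\bigr| .
\]

\begin{prop}\label{p:bound}
Every nonsingular $A$ satisfies $d(A)\leq\binom r2^2$.
\end{prop}

\begin{proof}
We use the notation $W$ and $\Delta$ of Fact~\ref{f:degeneracy}. Let $\iota\in W$ be the standard inclusion. For $C\in W$, put
\[
M(v,t)=A_v\iota+tC\qquad\bigl((v,t)\in\R^5\bigr),
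\]
and extend $M$ to a $\C$-linear map $\C^5\to W$. A small change of $M$ amounts to a small change of $C$ and of the first $r-1$ columns of $A$. This preserves nonsingularity and the isomorphism class of $\xi_A$. We may therefore assume the following two properties.
\begin{enumerate}[label=(\alph*)]
\item The map $M$ is injective, and $Z=\PP(M^{-1}(\Delta))\subset\CP^4$ has pure dimension $2$ and degree at most $\binom r2$.
\item The restriction of $M$ to $\Sph^4$ is transverse to the rank strata of $W$.
\end{enumerate}
Indeed, $\dim_\C W\geq6$, and (a) holds on a nonempty Zariski open set of maps $M$ by Fact~\ref{f:degeneracy}\,(1). The evaluation map $\Hom_\C(\C^5,W)\times\Sph^4\to W$ is a submersion, so (b) holds for almost every $M$ by Sard's theorem.

Define a bundle map $\C^{r-1}\to\xi_A$ by $\iota$ over $D_-$ and by $M$ over $D_+$. The two formulas agree under the gluing, and the map is injective over $D_-$, including the equator. The open hemisphere $\{t>0\}$ injects into $\RP^4$. By Fact~\ref{f:degeneracy}\,(2),
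\[
d(A)\leq\#(Z\cap\RP^4).
\]

Let $y\in Z\cap\RP^4$. By (b), the map $M$ has rank exactly $r-2$ at $y$, the surface $Z$ is smooth at $y$, and $T_yZ\cap T_y\RP^4=0$. Let $\overline Z$ be the complex conjugate surface. The complex vector space $T_yZ\cap T_y\overline Z$ is invariant under conjugation, so it is spanned by its real vectors. Hence it is zero, and $y$ is an isolated point of $Z\cap\overline Z$. By Fact~\ref{f:Bezout} and (a), there are at most $\binom r2^2$ such points.
\end{proof}

\section{Characteristic classes of fibrations by great 3-spheres}\label{s:classes}

\subsection{The base}

\begin{lem}\label{l:base}
Let $B$ be a closed topological manifold of dimension $4m\geq4$. Let $\gamma$ be a real vector bundle of rank $4$ over $B$ such that $S(\gamma)$ is homeomorphic to $\Sph^{4m+3}$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item The manifold $B$ is simply connected, and $H^*(B;\Z)=\Z[x]/(x^{m+1})$, where $x$ is the Euler class of $\gamma$ for either orientation.
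\item If $L$ is a quaternionic line bundle over $B$ with $c_2(L)=\pm x$, then $L\simeq h^*\Taut$ for some homotopy equivalence $h\colon B\to\HP^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the homotopy and Gysin sequences of $S(\gamma)\to B$. It implies that $B$ has the homotopy type of a CW complex of dimension $4m$. The classifying map $B\to\HP^\infty$ of $L$ can thus be deformed to a map $h\colon B\to\HP^m$. This map is an isomorphism on integral cohomology, hence a homotopy equivalence by Whitehead's theorem.
\end{proof}

For the rest of this section, let $\pi\colon\Sph^{4m+3}\to B$ be a smooth fibration by great $3$-spheres of the unit sphere of $V=\R^{4m+4}$. Let $\gamma_b\subset V$ be the span of $\pi^{-1}(b)$. These spaces form a smooth subbundle $\gamma$ of $B\times V$, with orthogonal complement $\gamma^\perp$. The map $v\mapsto(\pi(v),v)$ is a diffeomorphism $\Sph^{4m+3}\to S(\gamma)$.

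We orient $\gamma$, write $x=e(\gamma)$, and orient $B$ so that $\langle x^m,[B]\rangle=1$. As $H^*(B;\Z)$ is torsion-free, the Whitney sum formula holds for integral Pontryagin classes.

\subsection{The derivative of the trivialization}

For $v\in\gamma_b$ and $\tau\in T_bB$, extend $v$ to a local section of $\gamma$, differentiate it along $\tau$ as a $V$-valued function, and project to $\gamma_b^\perp$. The result $A_v\tau$ is the second fundamental form of $\gamma$, and is bilinear in $(v,\tau)$. It is the derivative of the sweep \eqref{e:sweep} along the zero section, for the fiber $\PP(\gamma_b)\subset\PP(V)$.

\begin{lem}\label{l:nonsingular}
For every nonzero $v\in\gamma_b$, the map $A_v\colon T_bB\to\gamma_b^\perp$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume $|v|=1$ and extend $v$ to a local section $s$ of $S(\gamma)$. Then $\pi\circ s$ is the identity. The $\gamma_b$-component of $ds(\tau)$ is tangent to the fiber of $\pi$, so $d\pi_v(A_v\tau)=\tau$. Thus $A_v$ is injective, and both spaces have dimension $4m$.
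\end{proof}

After choosing bases and complexifying, we get at each $b\in B$ a nonsingular map in the sense of Section~\ref{s:bound}, with $r=4m$. We denote its invariant by $d_b$. It does not depend on the bases.

\begin{prop}\label{p:difference}
Write $p_1(TB)+p_1(\gamma)=\delta x$ with $\delta\in\Z$. Then $|\delta|=d_b$ for every $b\in B$. In particular $|\delta|\leq\binom{4m}{2}^2$.
\end{prop}

\begin{proof}
Pull back the complexifications of $TB$ and $\gamma^\perp$ to $D(\gamma)$. By Lemma~\ref{l:nonsingular}, the maps $A_v$ identify them over $S(\gamma)$. This defines a difference class $\beta\in K^0(D(\gamma),S(\gamma))$. The degree $4$ part of its Chern character is a rational multiple of the Thom class $u$, say $\ch_2(\beta)=\delta'u$.

Restrict this identity to the zero section. The class $u$ restricts to $x$, and $\ch_2(E\otimes\C)=p_1(E)$ rationally for every real bundle $E$. Hence
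\[
\delta'x=p_1(TB)-p_1(\gamma^\perp)=p_1(TB)+p_1(\gamma),
\]
so $\delta'=\delta$.

Now restrict the identity to $D(\gamma_b)/S(\gamma_b)\simeq\Sph^4$. There $u$ is a generator of integral cohomology, and $\beta$ is, up to sign, the reduced class of the bundle clutched by $A$. On $\Sph^4$ we have $\ch_2=-c_2$. Thus $|\delta'|=d_b$. The inequality is Proposition~\ref{p:bound}.
\end{proof}

\subsection{Fibers contained in a hyperplane}

From now on we take $m=2$, so that $B$ has dimension $8$.

\begin{lem}\label{l:hyperplane}
We have $p_1(TB)=p_1(\gamma)$.
\end{lem}

\begin{proof}
Let $f$ be a nonzero linear form on $V$. It restricts to a section of $\gamma^*\simeq\gamma$, with zero set
\[
Y=\{b\in B\mid\gamma_b\subset\ker f\}.
\]
At $b\in Y$, the derivative of this section sends $\tau\in T_bB$ to the form $v\mapsto f(A_v\tau)$ on $\gamma_b$. If this derivative were not onto, some nonzero $v\in\gamma_b$ would satisfy $f\circ A_v=0$. By Lemma~\ref{l:nonsingular}, $f$ would then vanish on $\gamma_b^\perp$ as well as on $\gamma_b$, which is impossible.

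So $Y$ is a closed oriented smooth $4$-manifold with normal bundle $\gamma|_Y$, and it is Poincar\'e dual to $x$. In particular $\langle x,[Y]\rangle=1$.

Consider the map $z\mapsto\pi(z/|z|)$ from the affine hyperplane $f^{-1}(1)$ to $B\smallsetminus Y$. It is a fiber bundle, whose fiber over $b$ is the affine $3$-space $\gamma_b\cap f^{-1}(1)$. Hence $B\smallsetminus Y$ is contractible. By duality,
\[
H^3(B,Y;\Z)\simeq H_5(B\smallsetminus Y;\Z)=0 .
\]
Since also $H^2(B;\Z)=0$, we get $H^2(Y;\Z)=0$, and so $\sign(Y)=0$. By Fact~\ref{f:index},
\[
0=\langle p_1(TY),[Y]\rangle=\langle p_1(TB)-p_1(\gamma),[Y]\rangle .
\]
As $H^4(B;\Z)=\Z x$ and $\langle x,[Y]\rangle=1$, the lemma follows.
\end{proof}

Define $c\in\Z$ by $p_1(TB)=p_1(\gamma)=cx$. Proposition~\ref{p:difference} gives
\begin{equation}\label{e:bound}
2|c|=d_b\leq 28^2=784\qquad(b\in B).
\end{equation}

\subsection{Two congruences}

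\begin{lem}\label{l:congruences}
The integer $c^2-4$ is divisible by $896$, and $c(c^2-4)$ is divisible by $31$.
\end{lem}

\begin{proof}
The manifold $B$ has signature $1$. It is spin, since $H^2(B;\Z/2)=0$. By Fact~\ref{f:index},
\begin{equation}\label{e:p2}
p_2(TB)=\frac{c^2+45}{7}\,x^2,
\end{equation}
and the number
\[
\frac{1}{5760}\Bigl(7c^2-\frac{4(c^2+45)}{7}\Bigr)=\frac{c^2-4}{896}
\]
is an integer.

The boundary of $D(\gamma)$ is diffeomorphic to the standard sphere $\Sph^{11}$. Attaching a disc gives a closed smooth $12$-manifold $P$, homeomorphic to the Thom space of $\gamma$. By the Thom isomorphism, $H^*(P;\Z)=\Z[u]/(u^4)$, where $u$ restricts to $x$ on $B$. In particular $\sign(P)=0$.

We have $TP|_B=TB\oplus\gamma$. Moreover $p_2(\gamma)=x^2$, because $\gamma$ is oriented of rank $4$. Therefore
\[
p_1(TP)=2c\,u,\qquad p_2(TP)=\Bigl(\frac{c^2+45}{7}+c^2+1\Bigr)u^2=\frac{8c^2+52}{7}\,u^2 .
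\]
Write $p_3(TP)=ku^3$ with $k\in\Z$. The signature formula for $P$ reads
\[
62k=26c\cdot\frac{8c^2+52}{7}-16c^3 .
\]
Multiplying by $7$, we obtain
\[
434k=96c^3+1352c=96c(c^2-4)+1736c .
\]
Both $434=14\cdot31$ and $1736=56\cdot31$ are divisible by $31$, and $96$ is prime to $31$.
\end{proof}

\begin{prop}\label{p:c}
We have $c=\pm2$, and $d_b=4$ for every $b\in B$.
\end{prop}

\begin{proof}
By the first congruence, $|c|=2j$ for an integer $j\geq0$ with $j^2\equiv1\pmod{224}$. This means that $j\equiv\pm1\pmod{16}$ and $j\equiv\pm1\pmod 7$, with independent signs. Equivalently, $j\equiv\pm1$ or $\pm15\pmod{112}$. By \eqref{e:bound} we have $j\leq196$. The possible values are the following.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$j$ & $1$ & $15$ & $97$ & $111$ & $113$ & $127$\\ \hline
$j \bmod 31$ & $1$ & $15$ & $4$ & $18$ & $20$ & $3$\\ \hline
\end{tabular}
\end{center}
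The second congruence requires $j\equiv0$ or $\pm1\pmod{31}$. Hence $j=1$, and $d_b=4$ by \eqref{e:bound}.
\end{proof}

\begin{rmk}
For $m\geq3$, Proposition~\ref{p:difference} still bounds $p_1(TB)+p_1(\gamma)$. But $Y$ then has dimension at least $8$, and its signature no longer gives a second relation between these two classes alone. This is why our proof stops at $\Sph^{11}$.
\end{rmk}

\section{Equivalence with the Hopf fibration}\label{s:equivalence}

\subsection{Proof of Theorem~\ref{t:S11}}

We keep the notation of Section~\ref{s:classes}, with $m=2$. The bundle $\gamma$ is spin, and $\Spin(4)=\Sp(1)\times\Sp(1)$. So there are quaternionic line bundles $L$ and $L'$ over $B$ with $\gamma\simeq\Hom_\Ha(L',L)$, and
\[
e(\gamma)=\pm\bigl(c_2(L)-c_2(L')\bigr),\qquad p_1(\gamma)=-2\bigl(c_2(L)+c_2(L')\bigr).
\]
By Proposition~\ref{p:c}, both the sum and the difference of $c_2(L)$ and $c_2(L')$ belong to $\{x,-x\}$. Exchanging $L$ and $L'$ does not change the real bundle $\Hom_\Ha(L',L)$ up to isomorphism. We may thus assume that $c_2(L)=\pm x$ and $c_2(L')=0$.

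By Lemma~\ref{l:base}\,(2), we have $L\simeq h^*\Taut$ for a homotopy equivalence $h\colon B\to\HP^2$. By Lemma~\ref{l:trivial}, the bundle $L'$ is trivial. Hence $\gamma\simeq h^*\Taut$ as real vector bundles.

Apply Lemma~\ref{l:hyperplane} to $\pi$ and to the Hopf fibration. This gives
\[
p_1(TB)=p_1(\gamma)=h^*p_1(\Taut)=h^*p_1(T\HP^2).
\]
By \eqref{e:p2}, the class $p_2$ of each of the two bases is $7$ times the square of a generator of $H^4$. So $h$ preserves $p_2$ as well.

By Fact~\ref{f:surgery}, $h$ is homotopic to a homeomorphism $g$. Then $\gamma\simeq g^*\Taut$, and we can choose this isomorphism to be isometric on fibers. On unit sphere bundles it gives a homeomorphism $\Sph^{11}\to\Sph^{11}$ which carries the fibers of $\pi$ onto the Hopf fibers. \hfill\qedsymbol

\subsection{Proof of Corollary~\ref{c:Blaschke}}

Let $M$ be a Blaschke manifold with the cohomology ring of $\HP^3$, scaled to have diameter $1$, and let $o\in M$. We use the structure theorem for Blaschke manifolds \cite[Ch.\,5]{Bes78}. The cut locus $B$ of $o$ is a smooth submanifold, and the exponential map restricts to a smooth great sphere fibration $\pi$ from the unit sphere of $T_oM$ onto $B$. Moreover, $M$ is the quotient of the closed unit ball of $T_oM$ in which each fiber of $\pi$ is collapsed to a point.

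Thus $M$ is the Thom space of the vector bundle spanned by the fibers. Its cohomology shows that this bundle has rank $4$ and that $\dim M=12$. By Theorem~\ref{t:S11}, some homeomorphism of $\Sph^{11}$ carries the fibers of $\pi$ onto the Hopf fibers. Its radial extension to the ball descends to a homeomorphism $M\to\HP^3$. \hfill\qedsymbol

\subsection{Proof of Corollary~\ref{c:germ}}

Identify $\R^{12}$ with $\Ha^3$. For $\tau=(\tau_1,\tau_2)\in\Ha^2$, consider the real $4$-plane
\[
\gamma_\tau=\{(v,\ \tau_1v,\ \tau_2\overline v)\mid v\in\Ha\}.
\]
The unit spheres of these planes form a smooth fibration of the open subset of $\Sph^{11}$ on which the first coordinate is nonzero.

At $\tau=0$ we have $A_v=R_v\oplus R_v^{-1}$ for $|v|=1$, where $R_v$ is right multiplication by $v$. The two blocks represent opposite elements of $\pi_3(\SO(8))$. So the clutching function is null-homotopic, and $d_0=0$. This number depends only on the germ of the fibration along the fiber. By Proposition~\ref{p:c}, the germ does not extend. \hfill\qedsymbol

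\subsection{Proof of Theorem~\ref{t:complex}}

Let $B$ be the set of complex $2$-planes spanned by the fibers. It is a compact family of disjoint projective lines covering $\CP^{2m+1}$. By Lemma~\ref{l:chart}\,(ii), it is a closed topological manifold of dimension $4m$.

Let $\gamma$ be the tautological complex bundle of rank $2$ over $B$. Then $S(\gamma)$ is homeomorphic to $\Sph^{4m+3}$, so Lemma~\ref{l:base} applies. Since $H^2(B;\Z)=0$, the structure group of $\gamma$ reduces to $\SU(2)=\Sp(1)$. Its class $c_2$ is its Euler class. Hence $\gamma\simeq h^*\Taut$ for a homotopy equivalence $h\colon B\to\HP^m$.

To compute the Pontryagin classes of $B$, we apply the sweep \eqref{e:sweep} to all fibers at once. Let $\varpi\colon\CP^{2m+1}=\PP(\gamma)\to B$ be the projection. For $b'$ close to $b$, the plane $\gamma_{b'}$ is the graph of a complex linear map $A(b,b')\colon\gamma_b\to\gamma_b^\perp$. Consider
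\[
(\ell,b')\longmapsto\bigl(\ell,\ A(\varpi(\ell),b')|_\ell\bigr).
\]
This is a continuous map over $\CP^{2m+1}$, from a neighborhood of the graph of $\varpi$ in $\CP^{2m+1}\times B$ to the bundle $\Hom_\C(\Taut,\varpi^*\gamma^\perp)$. It sends the graph of $\varpi$ to the zero section. It is injective because distinct planes $\gamma_{b'}$ meet only at $0$, so it is an open embedding by invariance of domain. Thus the pullback by $\varpi$ of the tangent microbundle of $B$ is isomorphic to $\Hom_\C(\Taut,\varpi^*\gamma^\perp)$.

Put $t=c_1(\OO(1))$. The bundle $\varpi^*\gamma$ contains $\Taut=\OO(-1)$ and has $c_1=0$, so $\varpi^*\gamma\simeq\OO(-1)\oplus\OO(1)$. It follows that
\[
\Hom_\C(\Taut,\varpi^*\gamma^\perp)\oplus\OO\oplus\OO(2)\simeq\OO(1)^{\oplus(2m+2)} .
\]
By Fact~\ref{f:Novikov}, the total rational Pontryagin class of $B$ satisfies
\[
\varpi^*p(B)=\frac{(1+t^2)^{2m+2}}{1+4t^2},\qquad\text{while}\qquad\varpi^*c_2(\gamma)=-t^2 .
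\]
The map $\varpi^*$ is injective by the Leray--Hirsch theorem. Therefore
\[
p(B)=\frac{(1-c_2(\gamma))^{2m+2}}{1-4c_2(\gamma)} .
\]
The same formula holds for the Hopf fibration, so $h$ preserves rational Pontryagin classes. By Fact~\ref{f:surgery}, it is homotopic to a homeomorphism $g$. As in the proof of Theorem~\ref{t:S11}, an isometric isomorphism $\gamma\simeq g^*\Taut$ gives the required equivalence. \hfill\qedsymbol

\end{document}
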